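# Almost Hermitian structures for non-Abelian monopoles from one inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feehan and Leness construct almost Hermitian structures on the stabilized tangent and obstruction spaces of the moduli space of non-Abelian monopoles over a symplectic four-manifold. They use them to compute virtual Morse–Bott indices. We prove both theorems from one Cauchy–Schwarz inequality and a principal symbol, over any almost Hermitian four-manifold. Their further assertion that Hitchin's function is a Hamiltonian for the circle action is false: we give a counterexample and find the correct Hamiltonian. We also replace their construction of feasible spin$^u$ structures by a single formula.

## 1. Setting and results

References to [FL] are to the version of December 18, 2025. No result of that work is used in our proofs.

Let $(X,g,J,\omega)$ be a closed almost Hermitian four-manifold. Let $E$ be a rank-two Hermitian bundle, with a fixed unitary connection $A_d$ on $\det E$. A *configuration* $x=(A,\varphi,\psi)$ consists of a unitary connection inducing $A_d$ and sections $\varphi\in\Omega^0(E)$, $\psi\in\Omega^{0,2}(E)$. For $r\ge0$ and $\gamma>0$, the equations $\mathcal S(x)=0$ of [FL] are

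$$
\begin{aligned}
\mu(x):=(\Lambda F_A)_0-\tfrac i2(\varphi\varphi^*)_0+\tfrac i2\Big(1+\frac{2r}{\gamma^2+|\psi|^2}\Big)(\psi\psi^*)_0&=0,\\
(F_A^{0,2})_0-\tfrac12(\psi\varphi^*)_0&=0,\\
\bar\partial_A\varphi+\bar\partial_A^*\psi&=0.
\end{aligned}\tag{1}
$$

The subscript $0$ denotes the trace-free part. If $d\omega\ne0$, the last equation has an additional zeroth-order term, which will play no role.

Let $\mathcal M^0$ be the space of solutions with $(\varphi,\psi)\ne0$, modulo determinant-one unitary gauge transformations. The circle acts by scalar multiplication on $(\varphi,\psi)$. *Hitchin's function* is $f=\frac12(\|\varphi\|^2+\|\psi\|^2)$.

A solution is *split* if $A$ preserves an orthogonal decomposition $E=L_1\oplus L_2$ into line bundles and $\varphi,\psi$ take values in $L_1$. These are the Seiberg–Witten points. Such a solution is fixed by $u_\theta=1\oplus e^{i\theta}$. The automorphism $u_{2\theta}$ differs from the scalar $e^{i\theta}$ by a gauge transformation. As in [FL], weights refer to $u_\theta$.

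### The spaces of Feehan and Leness

Fix a smooth solution $x$. The infinitesimal gauge action is $d^0\xi=(d_A\xi,-\xi\varphi,-\xi\psi)$. The deformation operator is $T=(d^{0*},d\mathcal S_x):\mathcal E_1\to\mathcal E_2$, where

$$
\begin{aligned}
\mathcal E_1&=\Omega^1(\mathfrak{su}E)\oplus\Omega^0(E)\oplus\Omega^{0,2}(E),\\
\mathcal E_2&=\Omega^0(\mathfrak{su}E)^{\oplus2}\oplus\Omega^{0,2}(\mathfrak{sl}E)\oplus\Omega^{0,1}(E).
\end{aligned}
$$

The identifications
$$a\mapsto a''=2a^{0,1}\in\Omega^{0,1}(\mathfrak{sl}E),\qquad(\xi_1,\xi_2)\mapsto\xi_1-i\xi_2\in\Omega^0(\mathfrak{sl}E)$$
give both spaces a complex structure $\mathbf J$. Write $(\cdot,\cdot)$ for the real $L^2$ product, and put $\Omega=(\mathbf J\cdot,\cdot)$.

The operator $T$ is only real linear. Let $T'=\frac12(T-\mathbf JT\mathbf J)$ be its complex-linear part. Given $\nu>0$, let $H_1$ and $H_2$ be the sums of the eigenspaces of $T'^*T'$ and $T'T'^*$ with eigenvalue less than $\nu$. Let $P_j$ be the orthogonal projection onto $H_j$.

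The Zariski tangent space is $K_1=\ker T$, and the obstruction space is $K_2=\ker(d\mathcal S_x)^*\subset\ker T^*$. The spaces denoted $\tilde{\mathbf H}^j_{A,\varphi,\psi,r,\nu}$ in [FL] are
$$V_j=K_j\oplus\big(H_j\cap(P_jK_j)^\perp\big),\qquad j=1,2.$$

**Theorem 1 (main theorem).** *For all sufficiently large $\nu$,*
$$\|k-P_jk\|<\|P_jk\|\qquad(0\neq k\in K_j,\ j=1,2).\tag{2}$$
*Whenever (2) holds, so do the following.*

*(a) The form $\Omega$ is nondegenerate on $V_j$. Let $B$ be the compression of $\mathbf J$ to $V_j$, and put $\tilde J=B(B^*B)^{-1/2}$. Then $(\Omega(\cdot,\tilde J\cdot),\tilde J,\Omega)$ is an almost Hermitian structure on $V_j$.*

*(b) If $x$ is split, these structures are circle invariant. Let $V_j^m$ be the subspace of weight $m$ with respect to $\tilde J$, and put $\lambda^m=\dim_{\mathbb R}V_1^m-\dim_{\mathbb R}V_2^m$. Only the weights $0,\pm1$ occur. With $c=c_1(X)$ and $l_i=c_1(L_i)$,*
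$$
\begin{aligned}
\lambda^-&=-\tfrac16\big(c^2+c_2(X)\big)-(l_1-l_2)\cdot c-(l_1-l_2)^2,\\
\lambda^0&=l_1^2+l_1\cdot c,\\
\lambda^+&=l_2^2+l_2\cdot c-(l_2-l_1)\cdot c-(l_2-l_1)^2 .
\end{aligned}
$$

The numbers $\lambda^-,\lambda^0,\lambda^+$ are the virtual Morse–Bott index, nullity and co-index as defined in [FL].

### Previous work and what is new

Feehan and Leness treated Kähler surfaces in [FL2], following Hitchin [H]. For almost Kähler $X$, part (a) is the title theorem of [FL] (Theorem 26), and part (b) is their Theorem 29. I know of no other proof.

The spaces $V_j$ are theirs, as is the observation that $P_j:V_j\to H_j$ is an isomorphism for large $\nu$. Passing to the complex-linear part of an operator is standard in Gromov–Witten theory [FO].

The proof in [FL] has three technical stages.

1. They compute $T$ exactly, using the Kähler identities (Chapter 5).
2. They prove that $B$ is invertible, using projection estimates, a theorem of Kato and Neumann series (§§6.2, 10.2).
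3. They compare the weights of $V_j$ and $H_j$, using an analytic path of projections and homotopy invariance of equivariant bundles (§§11.1–11.3).

Here the first stage becomes a one-line symbol computation. The other two both follow from inequality (3) below. This gives the explicit threshold (2). It also removes the hypothesis $d\omega=0$, an extension that [FL] leaves to future work. The whole proof is in Sections 2 and 3.

The remaining sections treat the statements that accompany the main theorem in [FL].

- Their Corollary 27 and Theorem 28(1) assert that $f$ is a Hamiltonian near a split point and is critical there. These assertions are false (Section 4). Section 5 proves corrected versions.
- Section 6 gives a short construction for their feasibility theorem (Theorem 6), with one qualification stated there.

## 2. Two lemmas of linear algebra

Following Gromov [G], say that $\Omega$ *tames* a complex structure $J'$ if $\Omega(v,J'v)>0$ for all $v\neq0$. The first lemma is in the spirit of Donaldson's symplectic subspace criterion [D, Proposition 3].

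**Lemma 2.** *Let $P$ be the orthogonal projection of a complex Hilbert space onto a finite-dimensional complex subspace $H$, and let $Q=1-P$. Let $K$ be a real subspace with $\|Qk\|<\|Pk\|$ for $0\ne k\in K$. Put $V=K\oplus(H\cap(PK)^\perp)$. Then $P:V\to H$ is an isomorphism, and $\Omega|_V$ tames $J'=(P|_V)^{-1}\mathbf JP$.*

*Proof.* Write $v=k+n$, with $k\in K$ and $n\in H\cap(PK)^\perp$. Then $Qv=Qk$ and $\|Pv\|^2=\|Pk\|^2+\|n\|^2$. Hence $\|Qv\|<\|Pv\|$ for every nonzero $v\in V$. So $P|_V$ is injective, and its image is $PK\oplus(H\cap(PK)^\perp)=H$.

For $v\ne0$ we also get $\|QJ'v\|<\|PJ'v\|=\|Pv\|$. Since $H$ and $H^\perp$ are complex subspaces,
$$\Omega(v,J'v)=\|Pv\|^2+\Omega(Qv,QJ'v)\ \ge\ \|Pv\|^2-\|Qv\|\,\|QJ'v\|\ >0.\tag{3}$$
∎

**Lemma 3.** *Let the circle act linearly on a finite-dimensional symplectic vector space $(V,\Omega)$, preserving $\Omega$. Suppose its generator satisfies $\Theta^3=-\Theta$. Then the dimensions of the weight spaces are the same for all invariant complex structures tamed by $\Omega$.*

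*Proof.* Such a structure $J'$ gives a decomposition $V=V^-\oplus V^0\oplus V^+$, with $\Theta=\pm J'$ on $V^\pm$ and $\Theta=0$ on $V^0$. The symmetric form $\Omega(\cdot,\Theta\cdot)$ is positive definite on $V^+$, negative definite on $V^-$, and has $V^0$ in its kernel. So $\dim V^\pm$ are its indices of inertia, which do not depend on $J'$. ∎

## 3. Proof of the main theorem

**The symbol.** On flat $\mathbb C^2$, let $a=\sum(a_j\,dx_j+b_j\,dy_j)$. Then $a''=\sum(a_j+ib_j)\,d\bar z_j$, and
$$\bar\partial^*a''=-\sum(\partial_{x_j}-i\partial_{y_j})(a_j+ib_j)=d^*a-i\Lambda\,da .$$
Principal symbols are computed pointwise. So on any almost Hermitian $X$, the operator $T$ agrees up to terms of order zero with
$$D(a'',\sigma,\tau)=\big(\bar\partial_A^*a'',\ \tfrac12\bar\partial_Aa'',\ \bar\partial_A\sigma+\bar\partial_A^*\tau\big).$$
This operator is elliptic and complex linear. Hence $T$ and $T'$ are both elliptic, with the symbol of $D$.

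**Part (a).** By ellipticity, $K_j$ and $H_j$ are finite-dimensional spaces of smooth sections, and $P_j\to1$ strongly as $\nu\to\infty$. The convergence is uniform on the unit sphere of $K_j$, so (2) holds for large $\nu$.

The space $H_j$ is complex because $T'$ is complex linear. By Lemma 2, $\Omega|_{V_j}=(B\cdot,\cdot)$ is nondegenerate. Thus the skew-adjoint operator $B$ is invertible. It follows that $\tilde J^2=-1$, and that $\Omega(u,\tilde Jv)=(u,(B^*B)^{1/2}v)$ is an inner product.

**Part (b).** The equations are equivariant under $u_\theta$, which fixes $x$. So $u_\theta$ acts unitarily on $\mathcal E_j$ and commutes with $T$, $T'$ and $P_j$. All the structures above are therefore invariant. The summands of $\mathfrak{sl}E$ and $E$ have the following weights.

| weight | in $\mathfrak{sl}E$ | in $E$ |
|---|---|---|
| $-1$ | $L_1\otimes L_2^*$ | none |
| $0$ | $\underline{\mathbb C}$ | $L_1$ |
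| $+1$ | $L_2\otimes L_1^*$ | $L_2$ |

Both $\tilde J$ and $J'$ are tamed by $\Omega$, and $P_j:(V_j,J')\to H_j$ is an equivariant complex isomorphism. Lemma 3 gives $\dim V_j^m=\dim H_j^m$.

The operator $T'$ identifies the eigenspaces of $T'^*T'$ and $T'T'^*$ for each nonzero eigenvalue, equivariantly. So $\lambda^m$ is the real index of the weight-$m$ part of $T'$. This equals the real index of the weight-$m$ part of $D$.

For a line bundle $L$ with $c_1(L)=l$, the Atiyah–Singer theorem [LM, Appendix D] says that
$$\bar\partial+\bar\partial^*:\Omega^0(L)\oplus\Omega^{0,2}(L)\to\Omega^{0,1}(L)$$
has complex index
$$\chi(L)=\tfrac1{12}\big(c^2+c_2(X)\big)+\tfrac12(l^2+l\cdot c).$$
On a summand of $E$, $D$ is this operator. On a summand of $\mathfrak{sl}E$, it is the adjoint, up to the factor $\frac12$. Therefore
$$\lambda^-=-2\chi(L_1\otimes L_2^*),\qquad\lambda^0=2\chi(L_1)-2\chi(\underline{\mathbb C}),\qquad\lambda^+=2\chi(L_2)-2\chi(L_2\otimes L_1^*).$$
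These are the stated formulas. ∎

The virtual moduli space of [FL] at a split point is equivariantly parametrized by a neighbourhood of $0$ in $V_1$. Theorem 1 therefore gives it an invariant flat Kähler structure. The circle action is Hamiltonian, with Hamiltonian $\frac12\Omega(v,\Theta v)$. This proves [FL, Corollary 27], except for its assertion that the Hamiltonian is $f$.

## 4. Hitchin's function is not a Hamiltonian

**Theorem 4.** *Let $X=\mathbb C^2/(2\pi\mathbb Z)^4$ be the flat Kähler torus. There is a bundle $E$ with the following property. For every $\gamma>0$ and $r\ge1+9\gamma^2$, there are a connection $A_d$ and a split solution $[x]\in\mathcal M^0$ with $df_x|_{K_1}\neq0$. The connections $A_d$ lie in a compact family independent of $r$ and $\gamma$.*

Since $K_1\subset V_1$, this contradicts [FL, Theorem 28(1)] for every $\nu$. A Hamiltonian is critical at each fixed point. So $f$ is not a Hamiltonian for any two-form on any invariant chart whose tangent space at $[x]$ contains $K_1$.

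*Proof.* Put
$$\epsilon=\tfrac12e^{ix_1}d\bar z_1\wedge d\bar z_2,\qquad\eta=\tfrac i2\big(e^{ix_1}d\bar z_2+e^{-ix_1}dz_2\big).$$
Then $|\epsilon|=1$, the form $\eta$ is imaginary and coclosed, $\Lambda\,d\eta=0$, and $(d\eta)^{0,2}=-\frac12\epsilon$.

Let $L_1$ be trivial. Let $L_2$ be a line bundle with a connection $A_0$ of curvature $\frac i{2\pi}dx_1\wedge dy_1$; the corresponding Chern form has integral periods. Take $E=L_1\oplus L_2$ and $A_d=A_0+\kappa\eta$, with $\kappa\in\mathbb R$ to be chosen.

For $p\ge0$ and $q>0$, consider the split configuration whose $L_1$ part is
$$\varphi=p,\qquad\psi=q\epsilon,\qquad A_1=d-i\alpha\,dx_1+\beta\eta,$$
where $\alpha=q^2/(p^2+q^2)$ and $\beta=pq/(p^2+q^2)$. Using
$$\bar\partial_{A_1}^*(u\,d\bar z_1\wedge d\bar z_2)=2(\nabla_{z_2}u)\,d\bar z_1-2(\nabla_{z_1}u)\,d\bar z_2,$$
we find
$$\bar\partial_{A_1}\varphi+\bar\partial_{A_1}^*\psi=\tfrac i2(\beta q-\alpha p)\,d\bar z_1+\tfrac i2\big(\beta p-(1-\alpha)q\big)e^{ix_1}d\bar z_2=0 .$$
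Since $(F_A)_0=\frac12(2F_{A_1}-F_{A_d})\operatorname{diag}(1,-1)$, the first two equations of (1) become
$$q^2+\frac{2rq^2}{\gamma^2+q^2}=p^2+\frac1\pi,\qquad\qquad\kappa=\frac{2pq}{p^2+q^2}+pq.\tag{4}$$

The first equation defines a smooth, positive, increasing function $q(p)$ on $[0,1]$. At $q=\frac13$ its left side exceeds $2$, so $q(1)<\frac13$.

Let $G(p)$ be the right side of the second equation, with $q=q(p)$. Then $G(0)=0$ and $G(1)\le3q(1)<1$. At some interior point $q(p)=p$, and there $G>1$. So $G$ has an interior maximum, at $p_0$ say. Set $\kappa=G(p_0)$, which lies in $[1,\frac43]$.

We now have a path $x(p)$ that solves the first and third equations of (1) exactly. It solves the second up to $O((p-p_0)^2)$. Hence $x=x(p_0)$ is a solution, and $v=x'(p_0)$ lies in $\ker d\mathcal S_x$.

Also $d^{0*}v=0$. Indeed, $dx_1$ and $\eta$ are coclosed, and the variations of $\varphi$ and $\psi$ are real multiples of $\varphi$ and $\psi$. Thus $v\in K_1$, while
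$$df_x(v)=\operatorname{vol}(X)\,\big(p_0+q(p_0)q'(p_0)\big)>0.$$
∎

The example has $F_{A_d}^{0,2}\neq0$, which [FL] allows. It does not concern the Kähler theory with integrable $A_d$.

**Remark.** Let $\Pi_\nu$ be the orthogonal projection onto $V_1$. Then $\Pi_\nu\to1$ strongly. To see this, put $v=(P_1|_{V_1})^{-1}P_1y$. The proof of Lemma 2 gives
$$\|y-v\|\le\|Qy\|+\|y\|\sup_{0\ne k\in K_1}\frac{\|Qk\|}{\|P_1k\|}\longrightarrow0.$$
So $\Pi_\nu(0,i\varphi,i\psi)\neq0$ for large $\nu$, even at a fixed point. The argument of [FL, §10.3] takes this vector to be the generator of the circle action, and that is where it fails. Likewise $\Pi_\nu(0,\varphi,\psi)\ne0$, so $df_x|_{V_1}\ne0$. Thus their Theorem 28(2), which says that $df_x|_{V_1}=0$ forces $x$ to be split, holds vacuously for large $\nu$.

## 5. The correct Hamiltonian

A *Kuranishi chart* at $[x]$ is a finite-dimensional submanifold $Y$ of the space of configurations modulo gauge. It is obtained by solving the equations modulo a finite-dimensional subspace $O$ transverse to their linearization. The equations then define a map $Y\to O$, whose zero set is a neighbourhood of $[x]$ in $\mathcal M^0$.

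**Theorem 5.** *Let $X$ be connected and almost Kähler, and put*
$$h=\frac12\int_X\Big(|\varphi|^2-|\psi|^2-\frac{2r|\psi|^2}{\gamma^2+|\psi|^2}\Big).$$
*Every $[x]\in\mathcal M^0$ has an almost Kähler Kuranishi chart $(Y,\omega_Y)$ such that $[x]$ is critical for $h|_Y$ if and only if $x$ is split. If $x$ is split, then $Y$ and its almost Kähler structure are circle invariant, and the generator $Z$ satisfies $\iota_Z\omega_Y=-dh$.*

Note that $h=f$ wherever $\psi=0$. The proof uses the moment map of Atiyah and Bott [AB] and Hitchin's argument [H, §7]. It reverses the complex structure on $\psi$, as is familiar on Kähler surfaces [W, KMT]. The additional observation is that a change of variable removes the perturbation from $\mu$.

*Proof.* Complete the space of configurations in $W^{3,2}$, and give $\mathfrak{su}E$ the metric $-\operatorname{tr}(\xi\xi')$.

**The moment map.** Substitute
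$$\hat\psi=\Big(1+\frac{2r}{\gamma^2+|\psi|^2}\Big)^{1/2}\psi .$$
This radial map is proper and has positive radial derivative. So it is a fibrewise diffeomorphism, and it commutes with unitary automorphisms. Now
$$\mu=(\Lambda F_A)_0-\tfrac i2(\varphi\varphi^*-\hat\psi\hat\psi^*)_0,\qquad h=\tfrac12\big(\|\varphi\|^2-\|\hat\psi\|^2\big).$$

For the rest of the proof, take tangent vectors, $d^0$, $d^{0*}$ and $T$ in the coordinates $(A,\varphi,\hat\psi)$. The operator $T$ is still elliptic. Put
$$I(a,\sigma,\tau)=(\mathbf Ja,i\sigma,-i\tau),\qquad\Omega_I=(I\cdot,\cdot).$$
Since $d\omega=0$, integration by parts gives
$$(\Lambda d_Aa,\xi)=-\int\langle d_A\xi\wedge a\rangle\wedge\omega=-(\mathbf Jd_A\xi,a).$$
Hence, at every configuration and for $v=(a,\sigma,\tau)$,
$$(d\mu(v),\xi)=-(\mathbf Jd_A\xi,a)+(i\xi\varphi,\sigma)-(i\xi\hat\psi,\tau)=-\Omega_I(d^0\xi,v).$$
Equivalently, $d\mu=d^{0*}I$. Scalar multiplication has generator $Z_0=(0,i\varphi,i\hat\psi)$, and $dh=-\Omega_I(Z_0,\cdot)$. Therefore
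$$dh(v)=-\Omega_I(Z_0+d^0\xi,v)\qquad\text{for all }\xi\text{ and all }v\in\ker d\mu.\tag{5}$$

**The chart.** At $x$, the space $N=\ker d^{0*}\cap\ker d\mu$ is $I$-invariant. So it contains the finite-dimensional complex space $W=\ker T+I\ker T$.

A nonzero parallel section of $\mathfrak{su}E$ is everywhere invertible, so $d^0$ is injective. Thus $\Delta=d^{0*}d^0$ is invertible. Gauge equivariance gives $d\mu\circ d^0=0$ at $x$, so
$$(d^{0*},d\mu)(d^0\xi-Id^0\xi')=(\Delta\xi,\Delta\xi').$$
Hence $(d^{0*},d\mu)$ is onto. It follows that $\operatorname{im}T$ has a finite-dimensional complement $C$ whose elements have vanishing first two components.

Put $O=C\oplus T(W)$. Its elements also have vanishing first two components, because $W\subset N$. The map
$$\mathcal F(v)=(d^{0*}v,\mathcal S(x+v))$$
is transverse to $O$ at $0$. So near $x$, the set $Y=x+\mathcal F^{-1}(O)$ is a manifold, with tangent space $T^{-1}(O)=W$ at $x$. It lies in $\mu^{-1}(0)$ and in $x+\ker d^{0*}$.

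The stabilizer of $x$ is trivial, since an element of $SU(2)$ fixing a nonzero vector is the identity. By the slice theorem (see [DK, §4.2]), a neighbourhood of $x$ in $x+\ker d^{0*}$ is then a chart for the quotient. So $Y$ is a Kuranishi chart.

The form $\omega_Y=\Omega_I|_Y$ is closed. It is nondegenerate near $x$ because $W$ is complex. Polar decomposition, as in Theorem 1(a), gives a compatible almost complex structure.

**Critical points.** Choose the unique $\xi$ for which $z=Z_0+d^0\xi$ lies in $\ker d^{0*}$. By equivariance $z\in\ker T$, so $Iz\in W$. By (5), $dh|_W=-(Iz,\cdot)$. This vanishes exactly when $z=0$.

That happens exactly when some parallel $\xi$ satisfies $\xi\varphi=i\varphi$ and $\xi\hat\psi=i\hat\psi$. The eigenbundles of such a $\xi$ split $x$. Conversely, if $x$ is split, then $\xi=\operatorname{diag}(i,-i)$ has these properties.

**The Hamiltonian.** Suppose $x$ is split. The automorphisms $u_{2\theta}$ preserve $x$, $I$ and the metric, and commute with $\mathcal F$. Choose $C$ invariant, by averaging. Then $Y$ and its structure are invariant. The generator of $u_{2\theta}$ is $Z=Z_0+d^0\operatorname{diag}(i,-i)$ at every point. Since $Y\subset\mu^{-1}(0)$, equation (5) gives $\iota_Z\omega_Y=-dh$. ∎

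The weights in Theorem 1(b) come from $\mathbf J$, whereas this chart uses $I$. We do not identify $\lambda^-$ with a Hessian index of $h$.

## 6. Feasible bundles

In this section $X$ is a closed, connected, oriented four-manifold. Write $c_2(X)$ for its Euler characteristic, and put $c_1^2(X)=2c_2(X)+3\operatorname{sign}(X)$. Let $\tilde X=X\#\overline{\mathbb{CP}}{}^2$, with exceptional class $e$.

**Theorem 6.** *Suppose that $X$ has indefinite intersection form, $b^+>1$, odd $b^+-b_1$, and $c_2(X)>0$. Let $\mathfrak s_0$ be a spin$^c$ structure with $SW(\mathfrak s_0)\ne0$ and $c_1(\mathfrak s_0)^2=c_1^2(X)$. Fix any metric on $\tilde X$ and any finite set $\mathcal B\subset H^2(\tilde X;\mathbb Z)$.*

*Then $\tilde X$ has an orthogonal almost complex structure with first Chern class $c=-c_1(\mathfrak s_0)-e$, and a bundle $E=\underline{\mathbb C}\oplus L$, such that:*

1. *the canonical spin$^c$ structure, which corresponds to the summand $\underline{\mathbb C}$, has nonzero Seiberg–Witten invariant;*
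2. *the monopole moduli space has positive expected dimension;*
3. *$E$ has no split projectively anti-self-dual connection;*
4. *$0>p_1(\mathfrak{su}E)\ge-c_2(X)$, and the anti-self-dual moduli space has expected dimension at most $\frac12(3c_2(X)-c_1^2(X))$;*
5. *$\lambda^->0$ for every splitting $E=L_1\oplus L_2$ with $c+2l_1\in\mathcal B$.*

*Proof.* Seiberg–Witten invariants are unchanged up to sign by conjugation [M, Corollary 6.8.4], and by blowing up and adding $\pm e$ to the first Chern class [FS]. So some $\mathfrak s$ with $c_1(\mathfrak s)=c$ has nonzero invariant. Its positive spinor bundle has Euler number $\frac14(c^2-c_1^2(\tilde X))=0$, and hence has a unit section. This section determines an orthogonal almost complex structure whose canonical spin$^c$ structure is $\mathfrak s$ [KM, Lemma 2.1]. This proves item 1.

Now work modulo torsion. An indefinite unimodular lattice has a nonzero isotropic vector [S, Chapter V]. So there are $u,v\in H^2(X;\mathbb Z)$ with $u^2=0$ and $u\cdot v=1$. Put
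$$w_n=4v+(2n+1)e+\Big(\frac{n(n+1)}2-2v^2\Big)u .$$
These classes have three properties.

- $w_n^2=-1$.
- $c\cdot w_n$ is a nonconstant polynomial in $n$, because $c\cdot e=1$.
- Modulo $2$, $w_n\equiv e$ if $n\equiv0\pmod4$, and $w_n\equiv e+u$ if $n\equiv1\pmod4$.

At least one of these two residues contains no anti-self-dual class of square $-1$. Otherwise, take such classes $z\equiv e$ and $z'\equiv e+u$. Then $z\cdot z'$ is odd. Cauchy–Schwarz in the negative definite space of anti-self-dual classes gives $z'=\pm z$. So $u\equiv0\pmod 2$, contradicting $u\cdot v=1$.

Take $c_1(L)=w=\pm w_n$ in such a residue, with $c\cdot w$ large and positive. Then $p_1(\mathfrak{su}E)=w^2=-1$. The anti-self-dual moduli space has expected dimension $2-\frac12(c_1^2(X)+c_2(X))$. Since $c_2(X)\ge1$, item 4 follows.

Every splitting of $E$ has $(l_1-l_2)^2=-1$ and $l_1-l_2\equiv w\pmod2$. So $l_1-l_2$ is never anti-self-dual, which gives item 3. Moreover,
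$$\lambda^-=c\cdot w-2\,c\cdot l_1+1-\tfrac16\big(c_1^2(X)+c_2(X)\big).$$
For large $c\cdot w$, this is positive for $l_1=0$ and for the finitely many $l_1$ in item 5. When $l_1=0$ we have $\lambda^0=\lambda^+=0$. So the expected dimension $\lambda^-+\lambda^0+\lambda^+$ is positive, which gives item 2. ∎

This is the statement established by the three-case argument for [FL, Theorem 6]. There, $\mathcal B$ is the set of classes with nonempty Seiberg–Witten moduli space, treated as fixed before $E$ is chosen. However, the perturbation in the Seiberg–Witten equations for split monopoles depends on $\det E$. Neither their argument nor this one controls that dependence, so item 5 is claimed only for a set fixed in advance.
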